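\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Lr}[1]{\ensuremath{\mathcal{L}_r(#1)}}

\title[Inner band projections and atoms]{Inner band projections and atoms: a short proof of a theorem of Mu\~noz-Lahoz and Tradacete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mu\~noz-Lahoz and Tradacete proved that a Dedekind complete Banach lattice is atomic and order continuous exactly when every band projection on its space of regular operators is inner. We give a short proof from the basic properties of bands and the Hahn--Banach theorem. It needs no representation theorem, no measure theory and no computation with the Riesz--Kantorovich formulae. We also shorten their construction of inner band projections and their description of the multiplication operators that are band projections.
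\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Dedekind complete Banach lattice. The differences of positive operators on $X$ form the space $\Lr X$ of regular operators, which is both an algebra and a Dedekind complete vector lattice. The product is a source of band projections on this lattice, for each pair $P,Q$ of band projections on $X$ yields the band projection $T\mapsto PTQ$.

For $X=\R^n$, a band of $\Lr X$ consists of the matrices supported on a prescribed set of entries. Mu\~noz-Lahoz and Tradacete \cite{MT} carried this picture over to block matrices on a general $X$. They call a band projection on $\Lr X$ \emph{inner} if it acts on positive operators by $T\mapsto\bigvee_{(\alpha,\beta)\in\Gamma}P_\alpha TP_\beta$, where the $P_\lambda$ are pairwise disjoint band projections on $X$. Their main result, Theorem~\ref{thm:main} below, says that these exhaust the band projections on $\Lr X$ if and only if $X$ is atomic and order continuous. The purpose of this note is to give a simpler proof.

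The difficult implication is the necessity of the two conditions. In \cite{MT}, order continuity is obtained first. If it fails, there is a closed ideal that is not a band, and a case analysis shows that either a projection associated with this ideal or the projection onto a band generated by a suitable rank one operator is not inner. Order continuity then allows an atomless principal band to be represented as a function space over a probability space. There, the Riesz--Kantorovich formulae and partitions into sets of equal measure show that the averaging operator is disjoint from the identity, and this prevents the projection onto the centre from being inner.

We obtain both conditions, in the opposite order, from one observation: \emph{an inner band contains whole blocks, and the operators in a block can send any nonzero vector of its domain to any vector of its codomain} (Lemma~\ref{lem:move}). A band preserving operator cannot send a vector to a nonzero vector disjoint from it. So if these operators form an inner band, its blocks are one-dimensional and $X$ is atomic. The band of operators that vanish on all atoms then contains no nonzero block. If it is inner, it is therefore zero, and the atoms span a dense subspace, which gives order continuity.

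Several ingredients come from \cite{MT}: the centre as a test for atomicity (Lemma~3.5 there), rank one operators vanishing on an ideal as a test for order continuity (Remark~2.11 and Lemma~3.4), and the choice of $\Gamma$ in the converse implication (Lemma~3.10). Our proof of that converse is a condensed form of theirs. Mu\~noz-Lahoz \cite{M} later extended the construction of inner band projections to Banach lattice algebras by working with the maps $T\mapsto P_\alpha TP_\beta$ themselves, and we take the same point of view. In a related direction, Cigler and Kandi\'c \cite[Section~4]{CK} characterize atomic vector lattices by the order density of the span of the matrix units among the order continuous operators. No result of these three papers is used in our proofs.

Section~\ref{sec:inner} constructs inner band projections and proves the observation above. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:mult}, which is not needed for it, gives a short proof of the other characterization in \cite{MT}, concerning multiplication operators. Unexplained terminology follows \cite{AB,LZ}.

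\section{Inner band projections and their blocks}\label{sec:inner}

We use the following textbook facts about a Dedekind complete vector lattice $E$ \cite[Theorems 1.42, 1.44 and 1.45]{AB}. Every band $B$ satisfies $E=B\oplus B^\perp$, so it is the range of exactly one band projection and the kernel of exactly one. The band projections are the linear idempotents $P$ with $0\le P\le I_E$, and any two of them commute. Two band projections are \emph{disjoint} if their product is zero. By convention, an empty family of positive elements has supremum $0$.

Throughout, $X$ is a real Dedekind complete Banach lattice. These facts apply to $X$ and also to $\Lr X$, which is a Dedekind complete vector lattice \cite[Theorem 1.18]{AB}. In particular, if $P$ and $Q$ are band projections on $X$, the idempotent map $T\mapsto PTQ$ is a band projection on $\Lr X$, because $0\le PTQ\le T$ for $T\ge0$. For $x^*\in X^*$ and $y\in X$, the operator $x^*\otimes y\colon x\mapsto x^*(x)y$ is regular, since $x^*$ and $y$ are differences of positive elements.

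The first result is \cite[Theorem 2.1]{MT}, with the kernel made explicit and with no disjointness assumption.

\begin{thm}\label{thm:construction}
Let $(P_\lambda)_{\lambda\in\Lambda}$ be band projections on $X$ and let $\Gamma\subseteq\Lambda\times\Lambda$. There is a unique band projection $\cP_\Gamma$ on $\Lr X$ such that
\begin{equation}\label{eq:inner}
\cP_\Gamma(T)=\bigvee_{(\alpha,\beta)\in\Gamma}P_\alpha TP_\beta\qquad(T\ge0).
\end{equation}
Its range $\cB_\Gamma$ contains the block $P_\alpha\Lr XP_\beta$ for each $(\alpha,\beta)\in\Gamma$, and
\begin{equation}\label{eq:kernel}
\ker\cP_\Gamma=\{\,T\in\Lr X\mid P_\alpha TP_\beta=0\text{ for all }(\alpha,\beta)\in\Gamma\,\}.
\end{equation}
\end{thm}

\begin{defi}[{\cite[Definition 2.2]{MT}}]
The projections $\cP_\Gamma$ and the bands $\cB_\Gamma$ that arise from pairwise disjoint families $(P_\lambda)_{\lambda\in\Lambda}$ are called \emph{inner}.
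\end{defi}

The family is allowed to depend on the projection. Theorem~\ref{thm:construction} is an instance of a standard fact, whose proof we include.

\begin{lem}\label{lem:sup}
Let $(Q_i)$ be band projections on a Dedekind complete vector lattice $E$, and let $Q$ be the band projection with kernel $\bigcap_i\ker Q_i$. Then $QQ_i=Q_i$ for all $i$, and $Qx=\bigvee_iQ_ix$ for all $x\in E_+$.
\end{lem}

\begin{proof}
Since $Q_i(I_E-Q)=0$, we have $Q_i=Q_iQ=QQ_i\le Q$. Hence $u=\bigvee_iQ_ix$ exists and $u\le Qx\le x$. Applying $Q_i$ to $Q_ix\le u\le x$ gives $Q_i(x-u)=0$ for every $i$. Thus $x-u\in\ker Q$, and $Qx=Qu\le u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Apply Lemma~\ref{lem:sup} in $E=\Lr X$ to the band projections $T\mapsto P_\alpha TP_\beta$, $(\alpha,\beta)\in\Gamma$. Uniqueness holds because the positive operators span $\Lr X$.
\end{proof}

We can now state the observation on which the main proof rests.

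\begin{lem}\label{lem:move}
In the setting of Theorem~\ref{thm:construction}, let $(\alpha,\beta)\in\Gamma$. If $P_\beta x\ne0$ and $y\in P_\alpha X$, then $Sx=y$ for some $S\in\cB_\Gamma$.
\end{lem}

\begin{proof}
Choose $x^*\in X^*$ with $x^*(P_\beta x)=1$ and take $S=P_\alpha(x^*\otimes y)P_\beta$.
\end{proof}

\section{For which lattices is every band of operators inner?}\label{sec:main}

This section is devoted to the main theorem.

\begin{thm}[{\cite[Theorem 3.1]{MT}}]\label{thm:main}
A Dedekind complete Banach lattice $X$ is atomic and order continuous if and only if every band projection on $\Lr X$ is inner.
\end{thm}

After fixing notation, we prove in turn that atomicity is necessary, that order continuity is necessary, and that together they are sufficient.

A vector $a>0$ is an \emph{atom} if $[0,a]$ does not contain two nonzero disjoint vectors. Equivalently, the band generated by $a$ is $\R a$ \cite[Theorem 26.4]{LZ}. We write $P_a=\lambda_a\otimes a$ for the projection onto this band. Let $\cA$ be the set of atoms of norm one. Distinct $a,b\in\cA$ are disjoint, since $a\wedge b\in\R a\cap\R b$. The lattice $X$ is \emph{atomic} if the band generated by $\cA$ is $X$, that is, if $\bigcap_{a\in\cA}\ker P_a=\{0\}$. It is \emph{order continuous} if $x_\gamma\downarrow0$ implies $\|x_\gamma\|\to0$. The two notions are linked by the following well-known fact.

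\begin{prop}\label{prop:dense}
If $X$ is atomic, then it is order continuous if and only if $\spn\cA$ is norm dense.
\end{prop}

\begin{proof}
For finite $F\subseteq\cA$, consider the band projection $P_F=\sum_{a\in F}P_a$. Lemma~\ref{lem:sup} gives $P_Fx\uparrow x$ for $x\ge0$, so order continuity implies density. Conversely, density and $\|P_F\|\le1$ imply that $P_Fx\to x$ in norm for every $x$. If $x\ge x_\gamma\downarrow0$, then $0\le\lambda_a(x_\gamma)a\le x_\gamma$ forces $\lambda_a(x_\gamma)\downarrow0$ for each $a\in\cA$. Since
\[
\|x_\gamma\|\le\sum_{a\in F}\lambda_a(x_\gamma)+\|x-P_Fx\|
\]
for every $F$, it follows that $\|x_\gamma\|\to0$.
\end{proof}

We shall apply Lemma~\ref{lem:move} to
\begin{align*}
\cZ&=\{\,T\in\Lr X\mid T(B)\subseteq B\text{ for every band }B\text{ of }X\,\},\\
\cN&=\{\,T\in\Lr X\mid Ta=0\text{ for every }a\in\cA\,\}.
\end{align*}
Both are bands, being intersections of kernels of band projections on $\Lr X$. For $\cZ$ these are the maps $T\mapsto(I_X-P)TP$, with $P$ a band projection on $X$, and for $\cN$ they are the maps $T\mapsto TP_a$. (The band $\cZ$ is the centre of $X$, but we do not need this.)

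\begin{lem}\label{lem:atomic}
If $\cZ$ is inner, then $X$ is atomic.
\end{lem}

\begin{proof}
Write $\cZ=\cB_\Gamma$, and let $R$ be the projection onto the band generated by the atoms. Fix $(\alpha,\beta)\in\Gamma$. If $x,y\in P_\alpha X\cap P_\beta X$ are nonzero, Lemma~\ref{lem:move} gives $S\in\cZ$ with $Sx=y$. Then $y$ lies in the band generated by $x$, so it is not disjoint from $x$. Hence every nonzero positive vector of $P_\alpha X\cap P_\beta X$ is an atom, and $P_\alpha P_\beta\le R$. As $I_X\in\cZ$, we obtain
\[
I_X=\cP_\Gamma(I_X)=\bigvee_{(\alpha,\beta)\in\Gamma}P_\alpha P_\beta\le R.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:oc}
If $X$ is atomic and $\cN$ is inner, then $X$ is order continuous.
\end{lem}

\begin{proof}
Write $\cN=\cB_\Gamma$. If $\cN\ne\{0\}$, then by \eqref{eq:inner} there is $(\alpha,\beta)\in\Gamma$ with $P_\alpha\ne0$ and $P_\beta\neq0$. Since $X$ is atomic, the proper band $\ker P_\beta$ omits some $a\in\cA$. Lemma~\ref{lem:move} then gives $S\in\cN$ with $Sa\ne0$, which is absurd. So $\cN=\{0\}$.

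If $x^*\in X^*$ vanishes on $\cA$, then $x^*\otimes y\in\cN$ for all $y$, and thus $x^*=0$. By the Hahn--Banach theorem $\spn\cA$ is dense, and Proposition~\ref{prop:dense} applies.
\end{proof}

For the converse, one argues as with finite matrices.

\begin{lem}\label{lem:converse}
If $X$ is atomic and order continuous, then every band projection $\cP$ on $\Lr X$ is inner with respect to the disjoint family $(P_a)_{a\in\cA}$.
\end{lem}

\begin{proof}
For $a,b\in\cA$, the band projection $T\mapsto P_aTP_b=\lambda_a(Tb)\,\lambda_b\otimes a$ has one-dimensional range. The idempotent $\cP$ commutes with it, so acts on that range as the identity or as zero. If $\Gamma$ is the set of pairs $(a,b)$ for which it acts as the identity, then
\begin{equation}\label{eq:entries}
P_a\cP(T)P_b=\cP(P_aTP_b)=\chi_\Gamma(a,b)\,P_aTP_b\qquad(T\in\Lr X).
\end{equation}
An operator $S\in\Lr X$ with $P_aSP_b=0$ for all $a,b\in\cA$ is zero: atomicity gives $Sb=0$ for all $b\in\cA$, the span of $\cA$ is dense by Proposition~\ref{prop:dense}, and $S$ is bounded. So \eqref{eq:entries} shows that $\cP(T)=0$ if and only if $P_aTP_b=0$ for all $(a,b)\in\Gamma$. By \eqref{eq:kernel}, the band projections $\cP$ and $\cP_\Gamma$ have the same kernel, and therefore coincide.
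\end{proof}

Lemmas~\ref{lem:atomic} and~\ref{lem:oc} give one implication of Theorem~\ref{thm:main}, and Lemma~\ref{lem:converse} gives the other. This completes its proof.

\begin{rem}
The argument yields slightly more than the theorem. All bands of $\Lr X$ are inner as soon as the two bands $\cZ$ and $\cN$ are. Moreover, Lemmas~\ref{lem:atomic} and~\ref{lem:oc} make no use of the disjointness of the $P_\lambda$, so Theorem~\ref{thm:main} remains true if disjointness is dropped from the definition of an inner band projection.
\end{rem}

\section{Multiplication operators that are band projections}\label{sec:mult}

We finish with the second characterization in \cite{MT}. As in that paper, the proof evaluates the multiplication operator on rank one operators, but one identity and one inequality suffice.

\begin{thm}[{\cite[Theorem 4.5]{MT}}]
For nonzero bounded operators $A,B$ on $X$, the map $L_AR_B\colon T\mapsto ATB$ is a band projection on $\Lr X$ if and only if $\lambda A$ and $B/\lambda$ are band projections for some real $\lambda\ne0$.
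\end{thm}

\begin{proof}
Sufficiency was noted in Section~\ref{sec:inner}. Suppose that $L_AR_B$ is a band projection. Idempotence, applied to $T=x^*\otimes y$, gives
\[
x^*(B^2x)\,A^2y=x^*(Bx)\,Ay\qquad(x,y\in X,\ x^*\in X^*).
\]
Choose $x_0,x_0^*$ with $x_0^*(Bx_0)=1$ and put $\lambda=x_0^*(B^2x_0)$. Then $\lambda A^2=A$, so $\lambda\ne0$. Substituting $A^2=A/\lambda$ in the identity gives $B^2=\lambda B$. Thus $P=\lambda A$ and $Q=B/\lambda$ are nonzero idempotents. From $0\le PTQ\le T$ for $T\ge0$ we get
\begin{equation}\label{eq:ineq}
0\le x^*(Qx)\,Py\le x^*(x)\,y\qquad(x,y\in X_+,\ x^*\in X^*_+).
\end{equation}
Since $x^*(Qx)\ne0$ for some positive $x$ and $x^*$, either $P$ or $-P$ is positive, and so $P=(\pm P)^2\ge0$. Hence $P$ fixes some $y>0$, and with this $y$, \eqref{eq:ineq} gives $0\le Q\le I_X$. In turn $Q$ fixes some $x>0$. With this $x$ and a positive $x^*$ such that $x^*(x)=1$, \eqref{eq:ineq} gives $P\le I_X$. So $P$ and $Q$ are band projections.
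\end{proof}

\begin{thebibliography}{9}

\bibitem{AB}
C.~D. Aliprantis and O.~Burkinshaw, \emph{Positive Operators}, Springer, Dordrecht, 2006.

\bibitem{CK}
G.~Cigler and M.~Kandi\'c, \emph{On positive automorphisms of algebras of operators on atomic Archimedean vector lattices}, arXiv:2601.21811 (2026).

\bibitem{LZ}
W.~A.~J. Luxemburg and A.~C. Zaanen, \emph{Riesz Spaces, Vol.~I}, North-Holland, Amsterdam, 1971.

\bibitem{M}
D.~Mu\~noz-Lahoz, \emph{Band projections and order idempotents in Banach lattice algebras}, arXiv:2407.09149 (2024).

\bibitem{MT}
D.~Mu\~noz-Lahoz and P.~Tradacete, \emph{Band projections in spaces of regular operators}, arXiv:2310.08318 (2023).

\end{thebibliography}

\end{document}
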